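\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\load}{\operatorname{load}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\east}{\mathsf{E}}

\title{\textbf{Simpler Online Deterministic Packet Routing on Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Packets arrive online at the nodes of an $n$-node directed line. Each
  node can store $B$ packets, each link can carry $c$ packets per step,
  and we wish to deliver as many packets as possible. Even, Medina and
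  Patt-Shamir proved that for $5\le B,c\le O(\log n)$ there is a
  deterministic algorithm that delivers every packet it accepts and is
  $O(\log n)$-competitive, even against the fractional optimum. We give
  a short, self-contained proof of this theorem by means of a simpler
  algorithm. It uses one tiling of space-time, one exponential cost
  function for admission, and one greedy rule for moving packets. The
  proof also weakens the assumption $B,c\ge5$ to $B\ge1$ and $c\ge2$.
\end{abstract}

\paragraph{Keywords.}
Online Algorithms, Packet Routing, Bounded Buffers, Admission Control,
Line Networks

\section{Introduction}

A network with small buffers cannot serve all the traffic offered to it,
and it has to choose which packets to serve before it knows what comes
next. The \emph{competitive throughput model} of Aiello, Kushilevitz,
Ostrovsky and Ros\'en~\cite{AKOR} measures the quality of these choices.
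An adversary injects packets, each with a source and a destination. In
every step a packet is forwarded, stored or dropped, subject to a link
capacity $c$ and a buffer size $B$. The number of packets delivered is
compared with the number that an offline schedule could deliver.

The problem is difficult already on a directed line of $n$ nodes. For
small $B$ and $c$, the best deterministic competitive ratio we know of
is $O(\log n)$, due to Even, Medina and Patt-Shamir~\cite{EMP}. Their
algorithm is assembled from several procedures, and its analysis draws
on several earlier results. In this paper we obtain the same ratio by a
direct argument.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Ref. & Ratio & Type & Range of $B,c$\\
\hline\hline
\cite{AKK} & $O(\log^3 n)$ & randomized & $B\ge2$, $c=1$\\
\cite{AZ} & $O(\log^2 n)$ & randomized & $B\ge2$, $c=1$\\
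\cite{EM} & $O(\log n)$ & randomized, nonpreemptive & $B\in[1,\log n]$, $c\ge1$\\
\cite{EM} & $O(\log^5 n)$ & deterministic, preemptive & $B,c\in[3,\log n]$\\
\cite{EMP} & $O(\log n)$ & deterministic, nonpreemptive & $B,c\in[5,O(\log n)]$\\
\hline
Theorem~\ref{thm:main} & $O(\log n)$ & deterministic, nonpreemptive &
$B\in[1,O(\log n)]$, $c\in[2,O(\log n)]$\\
\hline
\end{tabular}
\caption{\it Centralized online algorithms for the directed line with
small buffers.}
\label{table:results}
\end{table}

\subsection{Our Results}

We present a centralized, deterministic, nonpreemptive algorithm for the
directed line. For all $B\ge1$ and $c\ge2$, its competitive ratio against
the fractional optimum is $O(\log n+B+c)$ (Theorem~\ref{thm:main}). This
contains the main theorem of~\cite{EMP}, which gives the ratio
$O(\log n)$ for $5\le B,c\le O(\log n)$; see Table~\ref{table:results}.
The proof uses no outside result. The extension to grids of higher
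dimension that is sketched in~\cite{EMP} is not treated here.

\subsection{Overview of Techniques}

As in~\cite{EM,EMP}, we view schedules as paths in a space-time grid and
cut the grid into tiles whose sides have capacity $\Theta(\log n)$. A
packet is admitted if it has a cheap path of tiles, where the cost of a
tile is exponential in its load. This rule is due to Awerbuch, Azar and
Plotkin~\cite{AAP}, and we analyze it by a duality argument in the manner
of Buchbinder and Naor~\cite{BN}. It keeps all loads logarithmic, so a
packet that crosses a whole tile finds a place to turn.

The difficulty is the start of the journey. A packet may be injected
next to the boundary of its tile, where it has no room to maneuver.
In~\cite{EMP} this is resolved by running four shifted tilings on separate
shares of the capacity, so that each packet starts in the south-west
quadrant of some tile. A second admission procedure leads packets out of
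that quadrant, and crossbar routing handles the other three. The two
admission procedures are analyzed together by a technique of Kleinberg
and Tardos~\cite{KT}. A fifth share of the capacity serves packets with
nearby destinations, and the input is first sorted and filtered. The
following two ideas let us drop most of this structure.

\emph{A ramp and a shift.} Every packet starts on a reserved half of the
link capacity, the \emph{ramp}. It goes one tile north and one tile east,
and then follows its path of tiles \emph{translated} by these two steps.
It can therefore use the full height of its second tile to leave the
ramp. The translation is harmless because the destination is an entire
row of the grid, which the translated path still crosses. Packets with
nearby destinations are delivered while still on the ramp. A full ramp
is charged directly to the packets on it, by the count used for near
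requests in~\cite{EMP}.

\emph{Averaged prices.} The exponential rule can compete only with paths
of polynomial length, so earlier proofs first show that the optimum can
be rerouted along such paths~\cite{AZ,EM}. We instead add to the dual
price of each tile the average weight of the tiles in its vertical strip.
This doubles the total price and takes care of paths of every length.

\subsection{Previous Work}

The model was introduced in~\cite{AKOR}. Angelov, Khanna and
Kunal~\cite{AKK} and Azar and Zachut~\cite{AZ} gave randomized algorithms
with polylogarithmic ratios for the line. (Their linear lower bound for
deterministic algorithms with $B=1$ concerns a different model of a
node.) Even and Medina~\cite{EM} obtained a randomized logarithmic ratio
and the first deterministic polylogarithmic one. The closest work to ours
is~\cite{EMP}, and we know of no other proof of its main theorem.

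Several of our ingredients come from this literature. The space-time
view appears in~\cite{AZ,EM}, and tiling in~\cite{KT,EM}. The proportions
of the tiles, the division of edges into tracks, and the distinction
between near and far requests are taken from~\cite{EM,EMP}. Turning at
the first vacant position is one of the steps of crossbar routing
in~\cite{EMP}; here it is the only way a packet changes direction.
Finally, Claim~\ref{claim:price} is a dual counterpart of the path-length
lemma of~\cite{AZ}. Its device of cutting a path short and completing it
by forward moves is also used in the offline version of that lemma by
Even, Medina and Ros\'en~\cite{EMR}.

\paragraph{Organization.}
Section~\ref{sec:model} defines the problem, and Section~\ref{sec:first}
sets up the grid and its tiles. Section~\ref{sec:alg} gives the algorithm
and proves that accepted packets are delivered.
Section~\ref{sec:analysis} bounds the competitive ratio.

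\section{Model and Problem Statement}\label{sec:model}

We use the model of~\cite{EMP}. The nodes are $0,\ldots,n-1$, with a link
from $v$ to $v+1$ for each $v<n-1$. The input is a finite sequence of
\emph{requests}, also called packets. A request $r=(a,b,t)$ is revealed
in step $t\in\mathbb N$ at its source $a$ and has destination $b>a$. Any
number of requests may share a source and a step.

A packet that is at its destination is \emph{delivered} and leaves the
network. Every other packet at node $v$ in step $t$, including a new one,
is dropped, stored or forwarded. A stored packet is at $v$ in step $t+1$,
and a forwarded packet is at $v+1$. In each step, each node may store at
most $B$ packets and forward at most $c$ packets.

An online algorithm acts in step $t$ knowing only the requests revealed
so far. A packet is \emph{rejected} if it is dropped on arrival, and
\emph{accepted} otherwise. The algorithm is \emph{nonpreemptive} if it
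delivers all accepted packets. Its \emph{throughput} is the number of
packets it delivers. It is \emph{$\rho$-competitive} against a benchmark
if, on every input, the benchmark is at most $\rho$ times its throughput.

\section{First Steps}\label{sec:first}

\subsection{From the Line to a Grid}

Represent node $v$ in step $t$ by the vertex $(x,y)=(t-v,v)$. Storing a
packet moves it one unit east, along an edge of capacity $B$. Forwarding
it moves it one unit north, along an edge of capacity $c$. A \emph{path
for} $r=(a,b,t)$ is a directed path in this grid that starts at the
\emph{source vertex} $(t-a,a)$ and ends on first reaching row $b$.

A \emph{fractional routing} $f$ assigns a flow $f(r,P)\ge0$ to each
request $r$ and each path $P$ for $r$. The flows of each request sum to at
most $1$, and the flow through each edge is at most its capacity. We
write $f(X)$ for the total flow of a set $X$ of requests, and $|f|$ for
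the total flow of all requests. The \emph{fractional optimum} is the
supremum of $|f|$. It bounds the throughput of every offline schedule,
since the delivered packets of a schedule form a fractional routing.

\subsection{Tiles and Sketch Paths}

Assume $B\ge1$ and $c\ge2$, and set
\[
  c'=\lfloor c/2\rfloor,\qquad k=\log_2(8n),\qquad
  \ell_h=\lceil 3k/c'\rceil,\qquad \ell_v=\lceil 3k/B\rceil .
\]
For $i,j\in\mathbb Z$, the \emph{tile} $(i,j)$ consists of the vertices
$(x,y)$ with $\lfloor x/\ell_h\rfloor=i$ and $\lfloor y/\ell_v\rfloor=j$.
We call $j$ its \emph{level}. The edges entering a tile have total
capacity at most
\begin{equation}\label{eq:gamma}
  \Gamma:=\ell_vB+\ell_hc\;\le\;12k+B+c,
\end{equation}
and so do the edges leaving it. The inequality uses $c\le3c'$.

A request $(a,b,t)$ is \emph{near} if
$\lfloor a/\ell_v\rfloor=\lfloor b/\ell_v\rfloor$, and \emph{far}
otherwise. Write $\north=(0,1)$ and $\east=(1,0)$.

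\begin{definition}
  A \emph{sketch path} of a far request $(a,b,t)$ is a sequence of tiles
  $(s_0,\ldots,s_m)$ such that $s_0$ contains the source vertex,
  $s_{i+1}-s_i\in\{\north,\east\}$ for all $i<m$, and $s_m$ has level
  $\lfloor b/\ell_v\rfloor$.
\end{definition}

In particular, the tiles met by any path for a far request form a sketch
path of that request.

\section{The Packet Routing Algorithm}\label{sec:alg}

The pseudo-code is given in Algorithm~\ref{alg:main}. It uses the
following notions.

\paragraph{Tracks.}
Each north edge is divided into two tracks of capacity $c'$, the
\emph{ramp} and the \emph{main north track}. Each east edge is a single
track of capacity $B$, the \emph{main east track}.

\paragraph{Costs.}
Each accepted far request is assigned one sketch path. Let $\load(s)$ be
the number of sketch paths assigned so far that contain the tile $s$. The
cost of a sketch path $q$ is
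\[
  \cost(q)=\sum_{s\in q}2^{\load(s)} .
\]

\paragraph{Routes.}
The \emph{route} of an accepted far packet with sketch path
$(s_0,\ldots,s_m)$ is the sequence of tiles
\[
  s_0,\quad s_0+\north,\quad s_0+\north+\east,\quad
  s_1+\north+\east,\quad\ldots,\quad s_m+\north+\east .
\]
The route of a near packet that starts in tile $s_0$ is
$s_0,\,s_0+\north$. While a packet is in a tile of its route, its
\emph{desired direction} is the direction of the next tile of the route.
Every route ends one level above the destination row, so a packet that
follows its route is delivered before it enters the last tile.

\begin{algorithm}[ht]
\caption{Code for node $v$ in step $t$. The nodes are handled in any
fixed order.}
\label{alg:main}
\begin{algorithmic}[1]
\State Deliver the packets destined to $v$.
\State Put each other arriving packet on the outgoing track of the same
  kind as the one it came on.\label{l:straight}
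\While{some packet is not headed in its desired direction, and the main
  track in that direction is not full}\label{l:turn}
  \State move the packet to that track
\EndWhile
\For{each new request $r$ at $v$}
  \If{the outgoing ramp is full}
    \State reject $r$\label{l:full}
  \ElsIf{$r$ is near}
    \State accept $r$ and put it on the ramp
  \ElsIf{$r$ has a sketch path $q$ with $\cost(q)\le4n$}
    \State accept $r$, assign $q$ to it, and put it on the ramp
      \Comment{the loads along $q$ grow by $1$}
  \Else
    \State reject $r$\label{l:cost}
  \EndIf
\EndFor
\State Send every packet along its track.
\end{algorithmic}
\end{algorithm}

The loop in Line~\ref{l:turn} moves each packet at most once.
Line~\ref{l:straight} copies each incoming track to an outgoing track of
equal capacity, and afterwards packets are added only to tracks that are
not full. By induction on $t$, the capacities are respected. A sketch
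path of cost at most $4n$ has at most $4n$ tiles, so the search for one
is a shortest-path computation on $O(n^2)$ tiles.

\subsection{Accepted Packets Are Delivered}

\begin{proposition}\label{prop:load}
  Every tile lies on the routes of at most $3k$ accepted far packets.
\end{proposition}
\begin{proof}
  The load of $s$ is increased only when $2^{\load(s)}\le4n$, so it never
  exceeds $k$. If the route of a far packet contains $s$, then its sketch
  path contains $s$, $s-\north$ or $s-\north-\east$.
\end{proof}

\begin{lemma}\label{lemma:deliver}
  Every accepted packet follows its route until it is delivered. It
  traverses at most $2\ell_v$ edges on the ramp.
\end{lemma}
\begin{proof}
  Consider the first step in which some packet $p$ leaves a tile $s$
  against its desired direction. A packet headed in its desired direction
  stays on its track until it leaves the tile or is delivered. New
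  packets start out headed in their desired direction. Hence near packets
  never leave the ramp and are delivered in their first tile. For the
  same reason, $p$ entered $s$ from outside and crossed all of $s$ in a
  straight line.

  Suppose $p$ went east while desiring north. It then left all $\ell_h$
  vertices of one row of $s$ without turning. By Line~\ref{l:turn}, $c'$
  other packets left each of these vertices on the main north track.
  These $\ell_hc'\ge3k$ packets are distinct, because a packet leaves a
  row only once. They are far, since they are off the ramp. They have $s$
  on their routes, since no packet strayed in an earlier step. Together
  with $p$, they contradict Proposition~\ref{prop:load}. If $p$ went north
  while desiring east, the same argument applies to one column of $s$
  and the $\ell_vB\ge3k$ packets that left it on the main east track.

  Thus packets follow their routes. Tiles are finite and a packet
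  traverses an edge in every step, so each packet reaches its destination
  row. Finally, a packet on the ramp moves north, and no packet returns
  to the ramp. A route ends or turns east after its first two tiles, so
  the packet uses at most $2\ell_v$ ramp edges.
\end{proof}

\section{Analysis of the Competitive Ratio}\label{sec:analysis}

\begin{theorem}\label{thm:main}
  For all $B\ge1$ and $c\ge2$, Algorithm~\ref{alg:main} is nonpreemptive
  and has competitive ratio at most $1+16\,(12\log_2(8n)+B+c)$ against the
  fractional optimum. In particular, it is $O(\log n)$-competitive when
  $B,c=O(\log n)$.
\end{theorem}

Fix an input and a fractional routing $f$ of it. Let $A$ be the set of
accepted requests. Let $R_{\rm ramp}$ and $R_{\rm cost}$ be the sets of
requests rejected in Lines~\ref{l:full} and~\ref{l:cost}, respectively.
We show that each of these two sets has flow at most $8\Gamma|A|$.

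\subsection{Requests Rejected by a Full Ramp}

\begin{lemma}\label{lemma:ramp}
  $f(R_{\rm ramp})\le8\Gamma|A|$.
\end{lemma}
\begin{proof}
  If $u$ is the source vertex of a request in $R_{\rm ramp}$, then $c'$
  accepted packets leave $u$ on the ramp. By Lemma~\ref{lemma:deliver},
  there are at most $2\ell_v|A|/c'$ such vertices. At most $B+c$ units of
  flow start at each of them. Since $(B+c)/c'\le B+3\le4B$, we get
  $f(R_{\rm ramp})\le8\ell_vB|A|\le8\Gamma|A|$.
\end{proof}

\subsection{Requests Rejected by Cost}

Using the loads at the end of the execution, give each tile the
\emph{weight} $w(s)=2^{\load(s)}-1$. This quantity starts at $0$, and
assigning a sketch path $q$ raises its sum over all tiles by
$\cost(q)\le4n$. Hence the total weight is at most $4n|A|$.

A \emph{stack} is a set of tiles of the form $\{(i,j):0\le j<n\}$. Every
tile of a sketch path belongs to a stack. The \emph{price} of a tile $s$
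in a stack $C$ is
\[
  \pi(s)=w(s)+\frac{w(C)}{n}.
\]
Here and below, $w$ and $\pi$ are extended to stacks and sketch paths by
summation. A stack has $n$ tiles, so
\begin{equation}\label{eq:total}
  \sum_s\pi(s)=2\sum_s w(s)\le8n|A| .
\end{equation}

\begin{claim}\label{claim:price}
  If $r\in R_{\rm cost}$, then $\pi(q)>2n$ for every sketch path $q$ of
  $r$.
\end{claim}
\begin{proof}
  Suppose first that $q$ meets at most $n$ stacks. It makes fewer than $n$
  steps in each direction, so it has at most $2n$ tiles. Its cost exceeded
  $4n$ when $r$ was rejected, and loads never decrease. Therefore
  $\pi(q)\ge w(q)>4n-2n=2n$.

  Otherwise, let $C$ be the lightest of the first $n$ stacks that $q$
  meets. Since $q$ has a tile in each of these $n$ stacks,
  $\pi(q)\ge w(q)+w(C)$. Let $q'$ follow $q$ up to its first tile in $C$,
  and then go north to the level of the destination. This is a sketch
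  path of $r$ that meets at most $n$ stacks, so $w(q')>2n$ by the first
  case. Thus $\pi(q)\ge w(q)+w(C)\ge w(q')>2n$.
\end{proof}

\begin{lemma}\label{lemma:cost}
  $f(R_{\rm cost})\le8\Gamma|A|$.
\end{lemma}
\begin{proof}
  Let $\varphi(s)$ be the total flow of requests in $R_{\rm cost}$ on
  paths that meet the tile $s$. These requests are far, so each such path
  uses an edge entering $s$ or an edge leaving $s$. Hence
  $\varphi(s)\le2\Gamma$. By Claim~\ref{claim:price}, the tiles met by any
  path for a request in $R_{\rm cost}$ have total price more than $2n$.
  Summing over these paths, weighted by their flows, and
  using~\eqref{eq:total}, we obtain
  \[
    2n\cdot f(R_{\rm cost})\le\sum_s\pi(s)\,\varphi(s)
    \le2\Gamma\cdot8n|A| .\qedhere
  \]
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lemma:deliver}, the algorithm is nonpreemptive and its
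  throughput is $|A|$. Each request has flow at most $1$, so
  $f(A)\le|A|$. Lemmas~\ref{lemma:ramp} and~\ref{lemma:cost} now give
  \[
    |f|=f(A)+f(R_{\rm ramp})+f(R_{\rm cost})\le(1+16\Gamma)\,|A| ,
  \]
  and the theorem follows from~\eqref{eq:gamma}.
\end{proof}

\section{Conclusion}

One tiling and one reserved track suffice for deterministic
$O(\log n)$-competitive routing on a line. Only the admission of far
requests needs global information. Once a packet carries its route, each
node can move it using local information alone.

The argument needs $c\ge2$ to make room for the ramp. It also relies on
the destination being a row of the space-time grid. In higher dimensions
a translated path may miss its destination, so the proof does not carry
over as it stands. We leave open whether a ratio of $o(\log n)$ is
possible on the line, a question raised in~\cite{EMP}.

\end{document}
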